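# Drinfeld Twists and Symmetric Bethe Vectors of Charge-Conserving Vertex Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary unitary solution of the Yang–Baxter equation that conserves a charge with simple one-site spectrum. We prove that it has triangular factorizing $F$-matrices for all chain lengths if and only if certain two-site minors are non-zero. In the $F$-basis, every element of the monodromy matrix is given by a completely symmetric formula with clusters of bounded size. We construct symmetric Bethe vectors without nesting, prove that they are eigenvectors on shell, and compute their norms. No quantum group or difference property is assumed. The results cover the $gl(m|n)$, orthosymplectic and nineteen-vertex models, and the Hubbard model, whose $F$-matrix we give explicitly.

## I. Introduction

Maillet and Sanchez de Santos [1] wrote the $R$-matrices of the XXX and XXZ chains as
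$$R_{12}=F_{21}^{-1}F_{12},\tag{I.1}$$
where $F$ is a triangular Drinfeld twist [2]. The $N$-site twist defines a basis in which a creation operator flips one spin and acts diagonally on the others. This basis was then used to calculate form factors [3].

The construction was extended to higher spin in [4] and to $gl(n)$ in [5]. Zhao, Yang and Zhang [6] obtained the $F$-matrices, symmetric creation operators and nested Bethe vectors of the fundamental $gl(m|n)$ model; see [7] for the trigonometric case. Martins, Pimenta and Zuparic [8] constructed $F$-matrices for general $d$-state weights with $U(1)^{d-1}$ symmetry, and conjectured some of the twisted monodromy elements for $d=3$. In [5]–[8] the $R$-matrix can only preserve or exchange the two incoming states, and the formula for $F$ depends on this.

A second approach uses a quantum group or a geometric realization to relate the twist to a Gauss decomposition of $R$ [9]–[12]. For Yangians, Gerrard [13] showed that the middle Gauss factor solves the Yang–Baxter equation. A basis resembling the $F$-basis is also known for the Izergin–Korepin model [14].

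Many fermion models allow a pair of states to turn into a different pair. The best known is the Hubbard model, whose $R$-matrix [15, 16] is moreover not of difference form. Its nested Bethe ansatz is given in [17], but we know of no $F$-basis for it. For general weights, Melo and Martins [18] developed a recursive Bethe ansatz with one family of rapidities. Bethe vectors with several families were recently constructed for the Yangians of classical Lie algebras [19]. Gaudin's norm formula was proved for $gl(2)$ in [20], and for $gl(m|n)$ and $o(2n+1)$ in [21].

In this paper we assume only the Yang–Baxter equation, unitarity and one conserved charge. For sites whose states have distinct charges, we obtain:

1. a necessary and sufficient two-site condition for triangular factorizing $F$-matrices to exist, with formulas for $F$ and $F^{-1}$ and a uniqueness statement;
2. all elements of the monodromy matrix in the $F$-basis;
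3. symmetric Bethe vectors with any number of families of rapidities, together with their components, eigenvalues and norms.

We take the use of Gauss decompositions from [9]–[13]. Our Bethe vectors are modelled on the trace formula of [22] and on the matrix product form of the Bethe ansatz, in which the $F$-basis is used in the auxiliary spaces [23]. The induction for the norm follows Korepin [20]. The new ingredient is the three-site argument of section III.1, which takes the place of the quantum group.

Section II fixes the notation. The $F$-matrices are constructed in section III and applied to the monodromy matrix in section IV. Section V treats the Hubbard model, and section VI the Bethe vectors of the general model. Section VII discusses the limits of the results.

## II. Definitions and notation

A *site* $a$ is a finite-dimensional complex space $V_a$ with a diagonalizable charge operator $q_a$ whose eigenvalues are real. Spectral parameters are part of the label $a$, and different sites may carry equal parameters. For different sites we are given $R_{ab}\in{\rm End}(V_a\otimes V_b)$ such that
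$$R_{ab}R_{ac}R_{bc}=R_{bc}R_{ac}R_{ab},\qquad R_{ab}R_{ba}=1,\qquad [R_{ab},q_a+q_b]=0.\tag{II.1}$$
A site is *simple* if $q_a$ has simple spectrum. Its states $|1\rangle,\dots,|d\rangle$ are then numbered by decreasing charge.

A *word* $A$ is an ordered list of different sites. We put $V_A=\bigotimes_{a\in A}V_a$ and $q_A=\sum_{a\in A}q_a$. For disjoint words define
$$R_{AB,C}=R_{A,C}R_{B,C},\qquad R_{A,BC}=R_{A,C}R_{A,B}.\tag{II.2}$$
These operators again satisfy (II.1), so a word may be treated as a single site. The monodromy matrix of the chain $A=1\dots N$ is $T=R_{0,A}=R_{0N}\cdots R_{01}$. If $A^\sigma$ is obtained from $A$ by changing two neighbours $ab$ into $ba$, then
$$R_{ab}R_{A,B}=R_{A^\sigma,B}R_{ab},\qquad R_{ab}R_{B,A}=R_{B,A^\sigma}R_{ab}.\tag{II.3}$$

Every operator is a sum of components $X$ with $[q_a,X]=\delta_aX$ for all $a$. We say that it *never raises* $a$ if $\delta_a\le0$ for all its components, and *strictly lowers* $a$ if $\delta_a<0$ for all of them. The opposite terms are defined likewise. We write $[X]_a$ for the sum of the components with $\delta_a=0$.

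Let $P_a^x$ and $\Pi_a^x$ be the spectral projectors onto $q_a=x$ and $q_a\le x$. The pair $(1,2)$ is *admissible* if
$$\Pi_1^xR_{12}\Pi_1^x\ \text{ is invertible on the image of }\Pi_1^x\text{ for every }x.\tag{II.4}$$
This says that finitely many corner minors are non-zero. By block Gaussian elimination, it is equivalent to a decomposition $R_{12}=UD_{12}L_{12}$ in which $U-1$ strictly raises site 1, $D_{12}$ commutes with $q_1$, and $L_{12}-1$ strictly lowers site 1. The decomposition is unique, so its factors conserve the total charge.

Its inverse is a decomposition of the same kind for $R_{21}$. Hence $(2,1)$ is also admissible, and
$$R_{12}=L_{21}^{-1}D_{12}L_{12},\qquad D_{12}D_{21}=1.\tag{II.5}$$
For two words we write $L_{A,B}$ and $D_{A,B}$. By uniqueness, (II.3) holds for each Gauss factor separately. For simple sites $D_{ab}$ is diagonal, and $D_{ab}^{ij}$ denotes its eigenvalue on $|i\rangle_a|j\rangle_b$.

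Suppose $R$ depends meromorphically on a connected set of parameters and tends to an invertible diagonal matrix in some limit. Then (II.4) holds generically. This applies to the usual rational and trigonometric $R$-matrices. Moreover, a module with one-dimensional weight spaces is a simple site if the charge is a generic Cartan element. Examples are the vector representations of $gl(m|n)$ and $osp(M|2n)$, the higher spin representations of $sl(2)$, and the site of the Izergin–Korepin model.

Graded models are included, because multiplication by $(-1)^{[i][j]}$ turns a graded $R$-matrix into an ordinary one [24]. On states of parity $p$, the supertrace then becomes a trace with the twist $(-1)^{(p+1)[i]}$. The operator identities of sections III and IV involve only even operators, so they also hold directly for graded tensor products.

## III. $F$-matrices for charge-conserving models

### III.1 Three sites

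In this subsection the sites need not be simple. Suppose first that $(1,3)$ and $(2,3)$ are admissible. Then
$$R_{12,3}=L_{31}^{-1}D_{13}\,X\,D_{23}L_{23},\qquad X=L_{13}L_{32}^{-1}.$$
Let $\mathfrak n$ be the span of the charge-conserving components with $\delta_1\le0\le\delta_2$ and $(\delta_1,\delta_2)\ne(0,0)$. It is a nilpotent algebra, it is stable under multiplication by the projectors $P_3^x$, and $X\in1+\mathfrak n$.

Block elimination of $X$ with respect to $q_3$ therefore meets only unipotent pivots and stays inside $1+\mathfrak n$. It gives $X=X_+X_0X_-$, where $X_+-1$ strictly raises the word $12$, $X_0$ preserves its charge, and $X_--1$ strictly lowers it. Thus $(12,3)$ is admissible, with
$$L_{3,12}^{-1}=L_{31}^{-1}D_{13}X_+D_{13}^{-1},\qquad D_{12,3}=D_{13}X_0D_{23},\qquad L_{12,3}=D_{23}^{-1}X_-D_{23}L_{23}.\tag{III.1}$$
We read off three facts:

- $L_{12,3}$ never raises site 1;
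- $L_{3,12}$ never lowers site 2;
- $D_{12,3}-D_{13}D_{23}$ strictly lowers site 1.

So far $R_{12}$ has not been used. By induction, two words $A,B$ are admissible whenever all pairs $a\in A$, $b\in B$ are.

Now suppose that $(1,2)$ is admissible too. Substituting (II.5) into $R_{12}D_{12,3}=D_{21,3}R_{12}$, we get
$$D_{12}\,\big(L_{12}D_{12,3}L_{12}^{-1}\big)=\big(L_{21}D_{21,3}L_{21}^{-1}\big)\,D_{12}.$$
The left side never raises site 1, and the right side never lowers it. Each side therefore equals its part with $\delta_1=0$, which gives
$$L_{12}D_{12,3}L_{12}^{-1}=D_{13}D_{23}.\tag{III.2}$$

Using (III.2) and $R_{12}L_{3,12}^{-1}=L_{3,21}^{-1}R_{12}$, we obtain
$$R_{12}R_{13}R_{23}=(L_{21}L_{3,21})^{-1}\,D_{12}D_{13}D_{23}\,(L_{12}L_{12,3}).$$
Exchanging the labels 1 and 3 in this identity and taking the inverse gives
$$R_{12}R_{13}R_{23}=(L_{32}L_{32,1})^{-1}\,D_{12}D_{13}D_{23}\,(L_{23}L_{1,23}).$$
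By the three facts above, both right factors differ from 1 by terms that strictly lower $q_1-q_3$. Both left factors differ from 1 by terms that strictly raise it. Uniqueness of the Gauss decomposition with respect to $q_1-q_3$ yields the cocycle relation
$$L_{12}L_{12,3}=L_{23}L_{1,23}.\tag{III.3}$$

### III.2 The $N$-site $F$-matrix

Let all sites be pairwise admissible. Put $L_A=1$ for words of length at most one, and define
$$L_{Ab}=L_AL_{A,b}.\tag{III.4}$$
Apply (III.3) to the three sites $(A,B,b)$, and (III.2) to $(B,b,w)$. Induction on the length of $B=b_1\dots b_k$ then gives
$$L_{AB}=L_AL_BL_{A,B},\tag{III.5}$$
$$L_BD_{B,w}L_B^{-1}=D_{b_1w}\cdots D_{b_kw}.\tag{III.6}$$

By (III.5), $L_A$ never raises an initial segment of $A$, and its component with all $\delta_a=0$ is 1. In particular, $L_A^{\pm1}$ never raises the first site of $A$ and never lowers the last one.

For a word $A=BabC$, equation (III.5) gives
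$$L_A=L_{ab}\Gamma_{ab},\qquad \Gamma_{ab}=L_BL_CL_{B,ab}L_{Bab,C}.\tag{III.7}$$
By (II.3), $R_{ab}\Gamma_{ab}=\Gamma_{ba}R_{ab}$. Together with $L_{ba}R_{ab}=D_{ab}L_{ab}$, this shows that
$$L_{A^\sigma}R_{ab}=D_{ab}L_A.\tag{III.8}$$

Now let the sites be simple. Choose invertible diagonal matrices $\Delta_{ab}$ with
$$\Delta_{ba}D_{ab}=\Delta_{ab}.\tag{III.9}$$
One choice is $\Delta_{ab}=(\theta_a+\theta_bD_{ab})/(\theta_a+\theta_b)$, with generic numbers $\theta_a$. Write $\Delta_{I,J}=\prod_{a\in I,\,b\in J}\Delta_{ab}$, and let $\Delta_A$ be the product of the $\Delta_{ab}$ over all pairs with $a$ before $b$ in $A$. We define
$$F_{1\dots N}=\Delta_{1\dots N}\,L_{1\dots N}=\Delta_{1\dots N}\,L_{1,2}L_{12,3}\cdots L_{1\dots N-1,N}.\tag{III.10}$$
This operator conserves the charge and has the three properties required in [5, 6]:

i) it is lower triangular in the lexicographic order, since the first site that it changes is lowered;

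ii) it is invertible;

iii) $F_{A^\sigma}R_{ab}=F_A$, by (III.8) and (III.9).

Iterating iii) gives the factorization for every permutation.

### III.3 Inverse and uniqueness of the $F$-matrix

The factors in (III.10) and their inverses are
$$L_{A,B}=\sum_xP_A^x\big(\Pi_A^xR_{A,B}\Pi_A^x\big)^{-1}\Pi_A^xR_{A,B},\qquad
L_{A,B}^{-1}=\sum_xR_{B,A}\Pi_B^x\big(\Pi_B^xR_{B,A}\Pi_B^x\big)^{-1}P_B^x.\tag{III.11}$$
Indeed, for $R=UDL$ we have $\Pi R=(\Pi U\Pi)D\,\Pi L$ and $P(\Pi L\Pi)^{-1}=P$. Hence $P(\Pi R\Pi)^{-1}\Pi R=PL$. In the same way $R\Pi(\Pi R\Pi)^{-1}P=UP$.

Conversely, suppose that charge-conserving operators $F_{12}$ and $F_{21}$ satisfy i)–iii). After their diagonal parts are extracted, (I.1) is a Gauss decomposition. So $(1,2)$ must be admissible.

Finally, let $F'_A$ be another charge-conserving solution of i)–iii), given for all orderings $A$ of a set of sites. By iii), $F'_AF_A^{-1}$ is independent of the ordering. By i), it never raises the first site, and so it never raises any site. As it conserves the charge, it is diagonal.

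We have thus proved the first main result. *For simple sites obeying (II.1), charge-conserving $F$-matrices with properties i)–iii) exist for all words if and only if all pairs of sites are admissible. They are given by (III.10) and (III.11), and are unique up to a diagonal left factor independent of the ordering.*

For example, take the graded $gl(m|n)$ matrix $R_{12}=a_{12}+b_{12}\mathcal P$, with $a_{12}=1-b_{12}=(u_1-u_2)/(u_1-u_2+\eta)$. Choose $\Delta^{ij}_{12}=a_{12}$ for $i>j$, $\Delta_{12}^{ii}=1+a_{12}-b_{12}$ for fermionic $i$, and all other entries equal to 1. Then $F_{12}$ is the matrix of [6].

## IV. Monodromy matrix elements in the $F$-basis

### IV.1 Gauss factors in the $F$-basis

Define
$$\hat L_{A,B}=L_{AB}(L_AL_B)^{-1}=(L_AL_B)L_{A,B}(L_AL_B)^{-1}.$$
This operator and its inverse have the following properties.

a) Changing neighbours $ab$ into $ba$ inside $A$ or inside $B$ conjugates it by $D_{ab}$. This follows from (III.8).

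b) It never raises any site of $A$ and never lowers any site of $B$. For the first site of $A$ and the last site of $B$, this follows from section III.2. By a), any site can be moved to that position, because $D_{ab}$ commutes with each $q_c$.

c) $[\hat L_{A,Bb}]_b=\hat L_{A,B}$ and $[\hat L_{aA,B}]_a=\hat L_{A,B}$. Indeed, (III.5) gives $[L_{Cb}]_b=L_C$ and $[L_{aC}]_a=L_C$. The operation $[\,\cdot\,]_b$ is multiplicative on operators that never lower $b$, and similarly for $a$.

When each of $A,B$ is a word of simple sites or a single site, put
$$\tilde L_{A,B}=(\Delta_A\Delta_B)\hat L_{A,B}(\Delta_A\Delta_B)^{-1}=(F_AF_B)L_{A,B}(F_AF_B)^{-1}.$$
By a) and (III.9), it is independent of the orderings of $A$ and $B$. Property b) still holds, and c) becomes
$$[\tilde L^{\pm1}_{A,Bb}]_b=\Delta_{B,b}\,\tilde L^{\pm1}_{A,B}\,\Delta_{B,b}^{-1},\qquad
[\tilde L^{\pm1}_{aA,B}]_a=\Delta_{a,A}\,\tilde L^{\pm1}_{A,B}\,\Delta_{a,A}^{-1}.\tag{IV.1}$$
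So a site whose state does not change contributes only a diagonal factor.

### IV.2 The twisted monodromy matrix

Let the auxiliary site 0 and the sites of $A$ be simple and pairwise admissible. For $I\subset A$, let a superscript $\circ$ denote the part of an operator that changes every site of $I$. We combine (II.5) with the inverse of (III.6), and remove the unchanged sites one by one with (IV.1). This gives the second main result.

*The matrix $\tilde T=F_ATF_A^{-1}$ has the completely symmetric form*
$$\tilde T=\Big(\sum_{I\subset A}\Delta_{A\setminus I,I}\,(\tilde L_{I,0}^{-1})^\circ\,\Delta_{A\setminus I,I}^{-1}\Big)\ \prod_{k\in A}D_{0k}\ \Big(\sum_{I\subset A}\Delta_{I,A\setminus I}\,\tilde L_{0,I}^{\circ}\,\Delta_{I,A\setminus I}^{-1}\Big).\tag{IV.2}$$
*Only clusters with $|I|\le r$ occur. Here $r$ is the width of the spectrum of $q_0$ divided by the smallest charge gap on the chain.*

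The bound follows from b). All sites of a cluster move in the same direction, and site 0 must absorb their total change of charge.

The formula is polarization free in the sense of [1, 5]. A term of the last factor that takes the states $(j_k)_{k\in I}$ to $(i_k)_{k\in I}$ acts on each remaining site $h$ by
$${\rm diag}_l\Big(\prod_{k\in I}\Delta_{kh}^{i_kl}\big/\Delta_{kh}^{j_kl}\Big),$$
and similarly for the first factor. The cluster coefficients are given by (III.10) and (III.11) on chains of length at most $r$, so they do not depend on $N$.

If all sites have the same $d$ equally spaced charges, then $r=d-1$. In particular,
$$\tilde T_{dd}=\bigotimes_k{\rm diag}_l\big(D_{0k}^{dl}\big),$$
$$\tilde T_{d,d-1}=\sum_{k=1}^N\sum_{i=1}^{d-1}\langle d,i|R_{0k}|d-1,i+1\rangle\,E^{i,i+1}_{(k)}\bigotimes_{h\ne k}{\rm diag}_l\Big(D_{0h}^{dl}\frac{\Delta_{kh}^{il}}{\Delta_{kh}^{i+1,l}}\Big).\tag{IV.3}$$
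For $gl(2|2)$ this is $\sum_kb_{0k}E^{34}_{(k)}\bigotimes_{h\ne k}{\rm diag}(a_{0h},a_{0h},a_{0h}/a_{kh},1)$, the creation operator $\tilde C_3$ of [6].

## V. The Hubbard model in the $F$-basis

A Hubbard site carries two spins $\sigma,\tau$ and parameters $(u,h)$ with $\sinh2h=g\sin2u$, where $g\neq0$ is the coupling. We order the states as $1=(++)$, $2=(-+)$, $3=(+-)$, $4=(--)$, and give them the charges $0,-1,-2,-3$.

Let $r(u)$ be the six-vertex matrix with weights $(a,b,c)=(\cos u,\sin u,1)$. Put
$$c=\cos(u_1-u_2),\quad s=\sin(u_1-u_2),\quad \bar c=\cos(u_1+u_2),\quad\bar s=\sin(u_1+u_2),$$
$$\gamma=\frac c{\bar c}\tanh(h_1-h_2),\qquad p_\pm=c^2\pm\gamma\bar c^2,\qquad b_\pm=cs\pm\gamma\bar c\bar s,\qquad e_\pm=s^2\pm\gamma\bar s^2,\qquad w_\pm=s\pm\gamma\bar s.$$
Shastry's matrix, defined by
$$p_+R_{12}=r^\sigma(u_1-u_2)r^\tau(u_1-u_2)+\gamma\,r^\sigma(u_1+u_2)r^\tau(u_1+u_2)\,\sigma_1^z\tau_1^z,\tag{V.1}$$
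satisfies (II.1) [15, 16].

The right side of (V.1) equals $p_+$ on the states $11$ and $44$, and $p_-$ on $22$ and $33$. Its other blocks are
$$\begin{pmatrix}b_+&c-\gamma\bar c\\c+\gamma\bar c&b_-\end{pmatrix},\qquad
\begin{pmatrix}b_-&c+\gamma\bar c\\c-\gamma\bar c&b_+\end{pmatrix},\qquad
\begin{pmatrix}e_+&w_-&w_-&1+\gamma\\w_+&e_-&1-\gamma&w_+\\w_+&1-\gamma&e_-&w_+\\1+\gamma&w_-&w_-&e_+\end{pmatrix}.$$
The first acts on $(12,21)$ and $(13,31)$, the second on $(24,42)$ and $(34,43)$, and the third on $(14,23,32,41)$.

We eliminate from the lower right corner of each block, using
$$p_\pm+e_\pm=1\pm\gamma,\qquad p_\mp e_\pm=b_+b_-\pm\gamma(\bar s^2-s^2).\tag{V.2}$$
The pivots are
$$\big(D_{12}^{ij}\big)=\begin{pmatrix}
1&-p_-/b_-&-p_-/b_-&p_-/e_-\\
b_-/p_+&p_-/p_+&-p_-e_-/(b_+b_-)&-p_-/b_+\\
b_-/p_+&-b_+b_-/(p_+e_+)&p_-/p_+&-p_-/b_+\\
e_+/p_+&b_+/p_+&b_+/p_+&1\end{pmatrix}.\tag{V.3}$$
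So wherever $R_{12}$ is finite and invertible, the pair is admissible exactly when $b_+b_-e_+e_-\ne0$. The non-zero off-diagonal entries of $L=L_{12}$ are
$$\begin{gathered}
\langle21|L|12\rangle=\langle31|L|13\rangle=\frac{c+\gamma\bar c}{b_-},\qquad
\langle42|L|24\rangle=\langle43|L|34\rangle=\frac{c-\gamma\bar c}{b_+},\\
\langle41|L|14\rangle=\frac{1+\gamma}{e_+},\qquad
\langle41|L|23\rangle=\langle41|L|32\rangle=\frac{w_-}{e_+},\\
\langle23|L|14\rangle=\frac{w_+}{e_-},\qquad
\langle32|L|14\rangle=\frac{w_+p_+}{b_+b_-},\qquad
\langle32|L|23\rangle=-\frac{\gamma(\bar s^2-s^2)}{b_+b_-}.
\end{gathered}\tag{V.4}$$

The last entry simplifies. Put $x_k=\sin2u_k$, $X_k=\cos2u_k$, $H_k=\cosh2h_k$ and $v_k=X_kH_k/(2gx_k)$. Then
$$\frac{b_+b_-}{\gamma(\bar s^2-s^2)}=\frac{(X_1+X_2)(1-X_1X_2-x_1x_2H_1H_2+g^2x_1^2x_2^2)}{2gx_1x_2(x_1H_2-x_2H_1)}=v_2-v_1,\tag{V.5}$$
because the numerator equals $(x_1X_2H_2-x_2X_1H_1)(x_1H_2-x_2H_1)$.

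Equations (V.3) and (V.4) give the Hubbard twist $F_{12}=\Delta_{12}L_{12}$, and (III.10) gives it for every $N$. For instance, (IV.3) becomes
$$\tilde T_{43}=\sum_k\left[\Big(\frac{w_-}{p_+}\Big)_{0k}E^{12}_{(k)}\bigotimes_{j\ne k}{\rm diag}_l\Big(D^{4l}_{0j}\frac{\Delta^{1l}_{kj}}{\Delta^{2l}_{kj}}\Big)+\Big(\frac{c-\gamma\bar c}{p_+}\Big)_{0k}E^{34}_{(k)}\bigotimes_{j\ne k}{\rm diag}_l\Big(D^{4l}_{0j}\frac{\Delta^{3l}_{kj}}{\Delta^{4l}_{kj}}\Big)\right].$$

## VI. Resolution of the Bethe vectors of the general model

### VI.1 Symmetric Bethe vectors

The quantum space $W$ may be any site whose highest charge eigenspace is a line $\mathbb C\Omega$. It need not be simple. It may be a whole chain, including a homogeneous one.

A *root* is a simple site $a$ together with two consecutive states $|+\rangle=|i_a\rangle$ and $|-\rangle=|i_a+1\rangle$. The index $i_a$ plays the role of the nesting level. Let $M$ be a word of $n$ roots, and assume that the roots and $W$ are pairwise admissible. We define
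$$\Phi_W(M)=\langle+\cdots+|\,F_MR_{M,W}F_M^{-1}\,|-\cdots-\rangle\,\Omega.\tag{VI.1}$$
Here $R_{M,W}$ is the product of the $n$ monodromy matrices attached to the roots. By iii) and (II.3), $\Phi_W(M)$ is independent of the ordering of $M$.

For a simple site $b$, let $K_b={\rm diag}(\lambda_b^i)$ be the restriction of $D_{bW}$ to $V_b\otimes\Omega$. The $\lambda_b^i$ are the vacuum eigenvalues of the diagonal monodromy elements. Below, a function of sets of sites means the product over their elements, and $K_B=\prod_{b\in B}K_b$. Since $L_{B,W}$ is the identity on $V_B\otimes\Omega$, equations (II.5) and (III.6) give
$$L_BR_{B,W}L_B^{-1}\,\Omega=\hat L_{W,B}^{-1}K_B\,\Omega.\tag{VI.2}$$

We need a rule for multiplying such operators. Fix a space $E$. A *raising family* is a set of operators $X_I$ on $E\otimes V_I$, for $I\subset M$, that never lower a root and satisfy
$$[X_{I\cup b}]_b=\Delta_{I,b}X_I\Delta_{I,b}^{-1}.$$
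Products of raising families are raising families. Put $\langle X\rangle_I=\langle+\cdots+|X_I|-\cdots-\rangle\in{\rm End}\,E$. By (IV.1), the operators $\tilde L^{-1}_{W,I}$ form a raising family, and (VI.2) gives
$$\Phi_W(M)=\lambda^-(M)\,\langle\tilde L_{W,\cdot}^{-1}\rangle_M\,\Omega.\tag{VI.3}$$

In $\langle XY\rangle_M$, each root is raised either by $X$ or by $Y$, since its two states are consecutive. If $X$ raises $a$ and $Y$ raises $b$, the unchanged site contributes $\Delta_{ba}^{+-}/\Delta_{ba}^{--}$ in $Y$ and $\Delta_{ab}^{++}/\Delta_{ab}^{-+}$ in $X$. Hence
$$\langle XY\rangle_M=\sum_{M=I\sqcup J}f(I,J)\,\langle X\rangle_I\langle Y\rangle_J,\qquad
f_{ab}=\frac{\Delta_{ab}^{++}\Delta_{ba}^{+-}}{\Delta_{ab}^{-+}\Delta_{ba}^{--}}.\tag{VI.4}$$
By (III.9),
$$\frac{f_{ab}}{f_{ba}}=S_{ab}:=\frac{D_{ab}^{++}D_{ab}^{--}}{D_{ab}^{+-}D_{ab}^{-+}},\qquad S_{ab}S_{ba}=1.\tag{VI.5}$$

Now let $W$ be a chain $A=1\dots N$ whose sites are admissible with the roots. Write $\lambda^\pm_{(k)}$ for the vacuum eigenvalues at site $k$. Applying (VI.2) at each site gives
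$$\Phi_A(M)=\langle+\cdots+|\,\tilde L_{N,M}^{-1}K_M^{(N)}\cdots\tilde L_{1,M}^{-1}K_M^{(1)}\,|-\cdots-\rangle\,\Omega.$$
Let $I_k$ be the set of roots raised by the $k$-th factor. The argument for (VI.4) yields
$$\Phi_A(M)=\sum_{M=I_1\sqcup\dots\sqcup I_N}\ \prod_{j<k}f(I_k,I_j)\,\lambda^-_{(j)}(I_k)\,\lambda^+_{(k)}(I_j)\ \bigotimes_{k=1}^N\Phi_k(I_k).\tag{VI.6}$$
This extends the known coproduct formulas [19, 22] to general weights.

The one-site vector $\Phi_k(I)$ vanishes once the sum of the charge gaps of the roots in $I$ exceeds the charge width of site $k$. So (VI.6) resolves the whole hierarchy in terms of finitely many one-site functions, whatever the values of $N$ and $n$.

To pass to the $F$-basis, let the chain sites be simple and pairwise admissible. Rescale their mutual $R$-matrices so that $D_{jk}^{11}=1$, and take $\Delta_{jk}^{11}=1$. Then $F_A\Omega=\Omega$, so $F_A\Phi_A(M)$ is independent of the ordering of $A$.

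Given a basis state, put its set $J$ of sites in state 1 first, followed by the other sites $I$. The covector $\langle1\cdots1|_J$ is fixed by $L_J$ and $L_{J,I}$. Hence (III.5) and (VI.6) give
$$F_A\Phi_A(M)=\sum_{I\subset A}\ \sum_{i_k>1\,(k\in I)}B_I^{\,i}\ \prod_{j\notin I}\Big(\lambda^-_{(j)}(M)\prod_{k\in I}\Delta_{jk}^{1\,i_k}\Big)\prod_{k\in I}E_{(k)}^{i_k1}\ \Omega.\tag{VI.7}$$
Here $B_I^{\,i}=\langle i|F_I\Phi_I(M)$ is given by (III.10) and (VI.6) for the excited sites alone.

The vacuum used in [6] is the lowest state. It is covered by building (VI.1) with the charge $-q$, when the pairs involved are admissible for $-q$, and placing $J$ last.

### VI.2 Eigenvalues

Let the auxiliary site 0 be simple, and admissible with $W$ and the roots. Choose invertible diagonal twists $Q_a$ on site 0 and the roots, with $[Q_aQ_b,R_{ab}]=0$. The periodic chain has $Q=1$. Put
$$\mathcal T={\rm tr}_0(Q_0R_{0W}),\qquad \alpha_a=\frac{Q_a^+\lambda_a^+}{Q_a^-\lambda_a^-},\qquad\beta_a=\prod_{b\ne a}S_{ab}.$$
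We now prove the third main result. *If the Bethe equations*
$$\alpha_a=\beta_a\qquad(a\in M)\tag{VI.8}$$
*hold, then*
$$\mathcal T\,\Phi_W(M)=\Lambda\,\Phi_W(M),\qquad\Lambda=\sum_iQ_0^i\lambda_0^i\prod_{a\in M}\frac{D_{0a}^{i-}}{D_{0a}^{i+}}.\tag{VI.9}$$

Take $E=V_0\otimes W$. By section IV.1, the operators
$$Y_I=\tilde L_{0,I},\qquad H_I=\Delta_I\hat L^{-1}_{W,0I}\Delta_I^{-1}$$
form raising families, and so do the $Y_I^{-1}$. Equation (VI.2) with $B=0M$ reads
$$F_MR_{0W}R_{M,W}F_M^{-1}\,\Omega=Y_M^{-1}H_MK_0K_MY_M\,\Omega.$$
The operator $Q_0Q_M$ commutes with $Y_M$, by uniqueness of the Gauss factors. Conjugation by $K_IQ_I$ multiplies $\langle Y\rangle_I$ by $\alpha(I)$. With $X=Y^{-1}HK_0Q_0$, we therefore have
$$\mathcal T\,\Phi_W(M)=\lambda^-(M)\sum_{M=I\sqcup J}f(I,J)\,\alpha(J)\ {\rm tr}_0\big(\langle X\rangle_I\langle Y\rangle_J\big)\,\Omega.$$

By (VI.5) and (VI.8), $f(I,J)\alpha(J)=f(J,I)$. The factor $\langle Y\rangle_J$ acts on $V_0$ only, so it can be moved to the left under the trace. Reading (VI.4) backwards, we get
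$$\mathcal T\,\Phi_W(M)=\lambda^-(M)\,{\rm tr}_0\langle YX\rangle_M\,\Omega=\lambda^-(M)\,{\rm tr}_0\big(\langle H\rangle_MK_0Q_0\big)\,\Omega.\tag{VI.10}$$

Only $[H_M]_0$ contributes to this trace. We move site 0 to the end of the word by a), and then remove it by c):
$$[H_M]_0=\Big(\prod_aD_{0a}\Big)^{-1}\tilde L_{W,M}^{-1}\Big(\prod_aD_{0a}\Big).$$
Substituting this into (VI.10) and using (VI.3) proves (VI.9).

As an example, take the homogeneous Hubbard chain, with $(u,h)=(0,0)$ at each site. Use $n_1$ roots $a$ with states $(1,2)$ and $n_2$ roots $b$ with states $(2,3)$. Put
$$\zeta_a=e^{2h_a}\cot u_a,\qquad \rho_a=v_a+\tfrac12=\frac{\zeta_a-\zeta_a^{-1}}{4g}.$$
By (V.2), (V.3) and (V.5), the equations (VI.8) become
$$\frac{Q^1}{Q^2}\,\zeta_a^N=(-1)^{n_1+n_2-1}\prod_b\frac{\rho_a-v_b+\frac12}{\rho_a-v_b-\frac12},$$
$$\frac{Q^2}{Q^3}=(-1)^{n_1}\prod_a\frac{\rho_a-v_b-\frac12}{\rho_a-v_b+\frac12}\prod_{b'\ne b}\frac{v_b-v_{b'}-1}{v_b-v_{b'}+1}.$$
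These are the Lieb–Wu equations [25], with $\zeta_a$ the exponentiated momentum and the signs absorbed into the twist.

### VI.3 Norms

We finally compute the norm, which gives a condition for $\Phi_W(M)$ to be non-zero. Let $\Omega^*$ be the covector of highest charge with $\Omega^*\Omega=1$, and put
$$\Phi_W^*(M)=\Omega^*\langle-\cdots-|F_MR_{M,W}F_M^{-1}|+\cdots+\rangle.$$
Suppose that each root $a$ depends holomorphically on a rapidity $t_a$. Let $a'$ be the same root, with the same twist, at a nearby rapidity $t_a'$. Choose $\Delta$ holomorphic in the rapidities.

We assume that $(a',a)$ is admissible for $t_a'\ne t_a$. We also assume that
$$\ell_a=\langle-+|L_{a'a}|+-\rangle$$
has a simple pole at $t_a'=t_a$, with residue $r_a\neq0$. For both kinds of Hubbard roots this holds at generic $t_a$, by (V.4).

*Under these assumptions, a solution of (VI.8) satisfies*
$$\Phi_W^*(M)\Phi_W(M)=\prod_ar_a\lambda_a^+\lambda_a^-\ \prod_{a<b}\frac{D_{ab}^{+-}}{D_{ab}^{-+}}\ \det_{a,b}\Big(\frac{\partial}{\partial t_b}\log\frac{\beta_a}{\alpha_a}\Big).\tag{VI.11}$$
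*In particular, a solution with non-zero Jacobian gives a non-zero eigenvector.*

To prove this, let $M'$ be the word of primed roots and write $\tilde L=\tilde L_{M',M}$. Brackets $\langle\cdot\rangle$ now denote the matrix element that takes the primed roots from $+$ to $-$, and the unprimed roots from $-$ to $+$. Apply (VI.2) with $B=M'M$, and use the invariance of $\tilde L$ under the twist. This gives
$$\Phi_W^*(M')\Phi_W(M)=\lambda^+(M')\lambda^-(M)\,Z_n,\qquad Z_n=\langle\tilde L^{-1}\kappa\tilde L\rangle.$$
Here $\kappa$ multiplies a state by $\alpha_a$ for each $a$ in state $+$, and by $1/\alpha_{a'}$ for each $a'$ in state $-$. From now on we treat $\alpha_a$ and $\alpha_{a'}$ as independent variables.

*1. Vanishing.* Using both rules in (IV.1), we find, as in (VI.4),
$$Z_n=\sum_{\substack{M=I\sqcup J\\M'=I'\sqcup J'}}f(I,J)\,\bar f(I',J')\,\frac{\alpha(J)}{\alpha(J')}\,\langle\tilde L_{I',I}^{-1}\rangle\langle\tilde L_{J',J}\rangle,\qquad
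\bar f_{ab}=\frac{\Delta_{ab}^{+-}\Delta_{ba}^{--}}{\Delta_{ab}^{++}\Delta_{ba}^{-+}}.\tag{VI.12}$$
By (III.9), $\bar f_{ab}/\bar f_{ba}=1/S_{ab}$. Also $f_{ba}\bar f_{ba}=D_{ab}^{+-}/D_{ab}^{-+}$, and this ratio is symmetric in $a$ and $b$.

If $\alpha_a=\beta_a(t)$ and $\alpha_{a'}=\beta_a(t')$ for all $a$, the weight in (VI.12) becomes $f(J,I)\bar f(J',I')$. Then $Z_n=\langle\tilde L\tilde L^{-1}\rangle=0$ for $n\ge1$.

*2. The pole at $t_a'=t_a$.* Put $a'$ last in $M'$ and $a$ first in $M$. By (III.7), $L_{M'M}=L_{a'a}\Gamma_{a'a}$. The factor $\Gamma_{a'a}$ does not involve $R_{a'a}$. By the first part of section III.1, it is holomorphic at $t_a'=t_a$ as long as $t_b'\ne t_b$ for $b\ne a$.

On the states $\pm$ we can thus write $\tilde L=(1+\ell_a\sigma)X$, with $X^{\pm1}$ holomorphic there. Here $\sigma$ is the flip $|+-\rangle\mapsto|-+\rangle$ of the sites $a',a$, conjugated by $\Delta_{M'}\Delta_M$. The operator $X$ has property b), and it agrees with $\tilde L$ on the components that leave $a'$ and $a$ unchanged. We obtain
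$$Z_n=\langle X^{-1}\kappa X\rangle+\ell_a\Big(\frac{\alpha_a}{\alpha_{a'}}-1\Big)\langle X^{-1}\sigma\kappa X\rangle.\tag{VI.13}$$

In the last bracket only $\sigma$ changes $a'$ and $a$. It is therefore the sum (VI.12) for the remaining roots, with the extra weight $f(I,a)f(a,J)\bar f(I',a')\bar f(a',J')$. That is,
$$\langle X^{-1}\sigma\kappa X\rangle=\prod_{b\ne a}f_{ba}\bar f_{b'a'}\ \cdot Z_{n-1}\big(\alpha_bS_{ab},\ \alpha_{b'}S_{a'b'}\big).\tag{VI.14}$$

*3. Induction.* Fix $\alpha_a=\beta_a(t)$, and replace $\alpha_{a'}$ by the variable $y_a$ defined by
$$\alpha_a/\alpha_{a'}=1+(t_a'-t_a)y_a.$$
Then $Z_n$ is affine in each $y_a$. By (VI.13), its coefficients are holomorphic in $t'$ outside a set of codimension two. By Hartogs' theorem they are holomorphic near $t'=t$.

Let $\mathcal N_n(y)$ be the value of $Z_n$ at $t'=t$. The first term of (VI.13) is independent of $y_a$ when $t'_a=t_a$, so (VI.14) gives
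$$\frac{\partial\mathcal N_n}{\partial y_a}=r_a\prod_{b\ne a}\frac{D_{ab}^{+-}}{D_{ab}^{-+}}\ \mathcal N_{n-1}\big(y_b+\partial_{t_b}\log S_{ba}\big).$$
The function
$$\prod_ar_a\prod_{a<b}\frac{D_{ab}^{+-}}{D_{ab}^{-+}}\ \det\big(\delta_{ab}y_a+\partial_{t_b}\log\beta_a\big)\tag{VI.15}$$
obeys the same recursion, and both functions equal 1 for $n=0$. By induction, their difference is independent of $y$.

To evaluate the difference, take $t_a'=t_a+\epsilon$ and $\alpha_{a'}=\beta_a(t')$ for all $a$. By step 1, $Z_n=0$. As $\epsilon\to0$, $y_a$ tends to $-\sum_b\partial_{t_b}\log\beta_a$. At this point $\mathcal N_n$ vanishes, and so does (VI.15), since every row of its matrix sums to zero. Hence $\mathcal N_n$ equals (VI.15).

For the actual vacuum eigenvalues, $y_a\to-\partial_{t_a}\log\alpha_a$ as $t'\to t$. This proves (VI.11).

## VII. Discussions

The factorizing twist, the symmetric monodromy matrix and the resolved Bethe vectors, obtained in [6] for $gl(m|n)$, all follow from (II.1) and the two-site condition (II.4). That condition cannot be weakened for triangular twists. The Bethe equations and eigenvalues depend only on the diagonal Gauss factor $D$ and the twist. The norms need in addition one residue of $L$ for each root.

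The results have the following limits. For sites with degenerate charges, (III.8) reduces the factorization of $R$ to that of the block-diagonal matrix $D$, but does not factorize $D$. Models without a conserved charge are not covered. We have not treated non-admissible sets of roots, and we do not claim that the Bethe vectors are complete. For the Hubbard chain, Göhmann and Korepin [26] conjectured a determinant for the norm of the coordinate wave functions; we have not compared their normalization with that of (VI.1).
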